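\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A sharp global length comparison for geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A filling geodesic current $\mu$ on a closed surface is shortest in exactly one hyperbolic metric $X$. Sapir proved that the $\mu$-length and the $X$-length of simple closed curves in a thick component of $X$ are proportional, up to constants depending on the genus. We give a comparison for all closed curves on the whole surface, with absolute constants. There is an explicit positive function $u$ on $X$, with $\log u$ 1-Lipschitz, such that $i(\mu,\gamma)$ lies between $\int_\gamma u$ and $1.8101\ldots$ times $\int_\gamma u$. These constants are optimal for $u$ in every genus. We deduce the correct dependence on the genus in Sapir's theorem, compute the lengths of the short curves of $X$ up to bounded factors, and answer Sapir's questions comparing $X$ with other projections to Teichm\"uller space.
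\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a closed oriented surface of genus $g\ge 2$. Bonahon's space of geodesic currents $\C(S)$ carries an intersection form $i(\cdot,\cdot)$ that extends both the intersection number of curves and hyperbolic length. A current $\mu$ is \textbf{filling} if $i(\mu,\nu)>0$ for all $\nu\neq0$. Such a current behaves like a metric, with length function
\[
\ell_\mu(\nu)=i(\mu,\nu).
\]
Hensel and Sapir \cite{HS} showed that $X\mapsto \ell_X(\mu)$ then attains its minimum at a unique point $\pi(\mu)$ of the Teichm\"uller space $\T(S)$. This point is the \textbf{length minimizer} of $\mu$.

Call a closed geodesic \textbf{short} if its length is less than $1$. Cutting $\pi(\mu)$ along its short geodesics gives its \textbf{thick components}. For a thick component $Y$, let $\sys_Y(\mu)$ be the least $\mu$-length of an essential, non-peripheral simple closed curve in $Y$. Sapir \cite[Theorem 1.1]{Sapir} proved that every such curve $\alpha$ satisfies
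\begin{equation}\label{eq:Sapir}
\frac{\ell_\mu(\alpha)}{\ell_{\pi(\mu)}(\alpha)}\asymp \sys_Y(\mu),
\end{equation}
with unspecified constants depending on the genus. (The threshold for shortness in \cite{Sapir} is a different constant, which is immaterial.)

We prove a comparison that applies to all curves, simple or not, including those that enter the thin part. Its constants do not depend on the genus. For this, the scalar $\sys_Y(\mu)$ has to be replaced by a function. Identify the universal cover of $\pi(\mu)$ with $\h$, so that $\mu$ is a measure on the space $\G$ of geodesics in $\h$. The \textbf{potential} of $\mu$ is the positive function on $\pi(\mu)$ given by
\[
u_\mu(x)=\int_\G\phi\big(d(x,\lambda)\big)\,d\mu(\lambda),\qquad
\phi(r)=\frac1\pi\big(1-\sinh r\,\arccot(\sinh r)\big).
\]
Let $\tau_0$ be the positive solution of $\tau\tanh\tau=1$, and set
\[
\Lambda=\cosh\tau_0=1.8101\ldots
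\]

\begin{theorem}\label{thm:Main}
Let $\mu$ be a filling current. Then $\log u_\mu$ is $1$-Lipschitz on $\pi(\mu)$, and for every current $\nu$,
\begin{equation}\label{eq:Main}
\int_\nu u_\mu\,ds\ \le\ \ell_\mu(\nu)\ \le\ \Lambda\int_\nu u_\mu\,ds .
\end{equation}
In every genus, the Lipschitz constant and both constants in \eqref{eq:Main} are optimal.
\end{theorem}

Here $ds$ is hyperbolic arclength along the geodesics that make up $\nu$. So, to within a factor of $\Lambda$, the ratio $\ell_\mu(\gamma)/\ell_{\pi(\mu)}(\gamma)$ is the average of $u_\mu$ along $\gamma$. Optimality refers to the function $u_\mu$. We do not know the least ratio of constants that an arbitrary weight function could achieve.

Theorem \ref{thm:Main} implies \eqref{eq:Sapir}, and it determines how the constants there depend on the topology. Let $Y^{bd}$ be the complement in $Y$ of the open standard collars about $\partial Y$. It contains every non-peripheral simple closed geodesic of $Y$.

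\begin{theorem}\label{thm:Thick}
There are absolute constants $c,C>0$ with the following property. Let $\mu$ be a filling current, and let $Y$ be a thick component of $\pi(\mu)$ that is not a pair of pants. If $\nu\ne0$ is a current whose leaves lie in $Y^{bd}$, then
\[
\frac{c}{\sqrt{|\chi(Y)|}}\,\sys_Y(\mu)\ \le\ \frac{\ell_\mu(\nu)}{\ell_{\pi(\mu)}(\nu)}\ \le\ e^{C|\chi(Y)|}\,\sys_Y(\mu).
\]
Up to the values of $c$ and $C$, each bound is attained by a simple closed curve in every sufficiently large genus.
\end{theorem}

\subsection{Notation}
We write $A\prec B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\prec B\prec A$. These constants are absolute unless we say otherwise.

\subsection{The short curves of $\pi(\mu)$}
Let $\alpha$ be a simple closed curve, and put $m=\ell_\mu(\alpha)$. We attach three numbers to $\alpha$, none of which involves a metric. The first is
\[
K_\mu(\alpha)=\inf\big\{\ell_\mu(\beta)/m:\ \beta\text{ simple closed},\ i(\alpha,\beta)>0\big\}.
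\]
For the other two, lift $\mu$ to the annular cover of $S$ associated to $\alpha$. Let $\mu_\alpha\geq0$ be the weight of the core curve. Let $\G^\times$ and $\G^\parallel$ be the sets of geodesics in the annulus that cross the core and that miss it. Let $n(\lambda,\lambda')$ count the transverse crossings of two geodesics in the annulus, and let $n(\lambda)$ count self-crossings. With $\psi(x)=\min\{x,x^2\}$, set
\begin{align*}
D_\mu(\alpha)&=\frac{\mu_\alpha}{m}+\frac1{m^2}\iint_{\G^\times\times\G^\times}n(\lambda,\lambda')\,d\mu\,d\mu,\\
E_\mu(\alpha)&=\inf\Big\{N>0:\ \int_{\G^\parallel}\psi\big(n(\lambda)/N\big)\,d\mu\le m\Big\}.
\end{align*}

\begin{theorem}\label{thm:Short}
Let $\mu$ be a filling current and $\alpha$ a simple closed curve, and put $\ell=\ell_{\pi(\mu)}(\alpha)$.
\begin{enumerate}
\item For every current $\nu$, we have $\ell_\mu(\nu)\ge \ell^{-1}e^{-\ell}\,i(\alpha,\nu)\,\ell_\mu(\alpha)$.
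\item We have $\ell^{-1}e^{-\ell}\le K_\mu(\alpha)\prec g\max\{1,\ell^{-2}\}$. As $\ell\to0$, both orders $\ell^{-1}$ and $\ell^{-2}$ occur.
\item With constants depending only on $g$,
\[
1+\frac1\ell\ \asymp\ 1+\sqrt{K_\mu(\alpha)}+D_\mu(\alpha)+E_\mu(\alpha).
\]
\end{enumerate}
\end{theorem}

Part (1) strengthens the mixed collar theorem \cite[Theorem 7.3]{Sapir}, where the intersection number appears in the denominator. Part (2) is the sharp form of \cite[Theorem 1.2]{Sapir}, whose lower bound on $K_\mu(\alpha)$ has order $\log(1/\ell)$.

\begin{cor}\label{cor:Self}
Every filling current satisfies $\ell_{\pi(\mu)}(\mu)^2\le4\pi|\chi(S)|\,i(\mu,\mu)$. If $\gamma$ is a primitive filling closed curve with $n$ self-intersections, then $\ell_{\pi(\gamma)}(\gamma)\le\sqrt{8\pi|\chi(S)|n}$, and the systole of $\pi(\gamma)$ is at least $1/(3n)$.
\end{cor}

A length bound of order $\sqrt n$, with a constant depending on $S$, is due to Aougab, Gaster, Patel and Sapir \cite{AGPS}. Liouville currents show that $4\pi$ cannot be lowered below $\pi^2$. The systole bound confirms, for filling curves, the order $1/n$ expected by Basmajian, Mondal and Parlier \cite[Section 3]{BMP}, who note a bound of order $1/n^2$.

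\subsection{Other projections to Teichm\"uller space}
The flat metric of a holomorphic quadratic differential defines a filling current \cite{DLR}. So does the Hilbert length of a Hitchin representation into $PSL(3,\R)$ \cite{MZ}. Each comes with a point $Z(\mu)\in\T(S)$: the conformal class in the first case, and the Labourie--Loftin projection \cite{Labourie,Loftin01} in the second. Sapir asked whether $Z(\mu)$ stays a bounded distance from $\pi(\mu)$ in some natural metric \cite[Question 1 and Section 2.3]{Sapir}. In \cite{Sapir2}, Sapir extended the symmetrized Thurston metric to projective filling currents by
\[
d_{Th}(\mu,\nu)=\log\sup(\ell_\mu/\ell_\nu)+\log\sup(\ell_\nu/\ell_\mu),
\]
and asked whether $\pi$ is close to a nearest-point projection.

\begin{theorem}\label{thm:Proj}
Fix the genus.
\begin{enumerate}
\item In both families, the Weil--Petersson distance from $Z(\mu)$ to $\pi(\mu)$ is bounded.
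\item In both families, the Teichm\"uller distance and the distance $d_{Th}$ from $Z(\mu)$ to $\pi(\mu)$ are unbounded.
\item The map $\pi$ is not close to a nearest-point projection. As $\epsilon\to0$, there are filling currents $\mu_\epsilon$ with
\[
d_{Th}(\mu_\epsilon,\T(S))\le\log\log\tfrac1\epsilon+O(1),\qquad d_{Th}(\mu_\epsilon,\pi(\mu_\epsilon))\ge\tfrac12\log\tfrac1\epsilon-O(1).
\]
\end{enumerate}
\end{theorem}

\subsection{Outline and idea of proof}
Sapir tests the minimality of $\pi(\mu)$ against metrics built by surgery. We use the first-order condition instead.
\begin{enumerate}
\item In Section \ref{sec:Potential}, this condition becomes an equation for the Hessian of $u_\mu$. Along each geodesic it says that $u_\mu-u_\mu''$ counts the crossings with $\mu$, weighted by the sine of the angle. This gives the Lipschitz bound and the first inequality in \eqref{eq:Main}.
\item In Section \ref{sec:Balance}, the same condition shows that the crossing angles cannot be small on average. This gives the second inequality.
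\item Sections \ref{sec:Thick} and \ref{sec:Short} treat thick components and short curves.
\item Section \ref{sec:Examples} proves all the optimality statements, and Section \ref{sec:Proj} proves Theorem \ref{thm:Proj}.
\item The computations in $\h$ are collected in an appendix, Section \ref{sec:Appendix}.
\end{enumerate}

\section{Background and connection to related results}

\subsection{Geodesic currents}
Fix $X\in\T(S)$, with metric tensor $h$. A \textbf{geodesic current} is a $\pi_1(S)$-invariant Radon measure on $\G$, and its \textbf{leaves} are the geodesics in its support. We use the following facts from \cite{Bonahon}. Weighted closed curves are dense in $\C(S)$, and $i$ is continuous, symmetric and bilinear. For a closed geodesic $\gamma$, the number $i(\mu,\gamma)$ is the measure of the geodesics that transversely cross a half-open fundamental segment of a lift of $\gamma$.

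A current $\nu$, combined with arclength, gives a flow-invariant measure $\hat\nu$ on the unit tangent bundle $T^1X$. It has total mass $\ell_X(\nu)$ and depends continuously on $\nu$. We write $\int_\nu f\,ds=\int f\,d\hat\nu$.

A ball of radius $R$ in $\h$ is covered by $O(e^R)$ unit balls, and $X$ is compact. Hence, uniformly in $x$,
\begin{equation}\label{eq:growth}
\mu\{\lambda: d(x,\lambda)\le R\}\le C(\mu,X)\,e^R .
\end{equation}

\subsection{Collars and annular covers}\label{sec:annulus}
A simple closed geodesic $\alpha$ of length $\ell$ has an embedded \textbf{standard collar} of width $\Col(\alpha)$ on each side, where
\[
\cosh\Col(\alpha)=\coth(\ell/2),\qquad e^{-\Col(\alpha)}=\tanh(\ell/4).
\]
Disjoint simple closed geodesics have disjoint open collars \cite[Theorem 4.1.1]{Buser}. In Fermi coordinates about a geodesic, $h=dr^2+\cosh^2r\,ds^2$.

The notation $\mu_\gamma$, $\G^\times$, $\G^\parallel$ makes sense for any primitive closed geodesic $\gamma$. Lift $\gamma$ to the imaginary axis of the upper half plane. Let $\lambda$ have endpoints $a,b\notin\{0,\infty\}$, labeled so that $b<0<a$ if $\lambda$ crosses the axis, and $|a|>|b|$ otherwise. We set
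\[
\tau(\lambda)=\tfrac12\log|a/b| .
\]
Then $2|\tau|$ is the length of the projection of $\lambda$ to the axis, and $\tau$ descends to $\G^\times\cup\G^\parallel$.

\subsection{Relationship to Minkowski geometry and to gradients of length}
The equation for $u_\mu$ in Proposition \ref{prop:Hessian} is a form of the Maxwell--Cremona correspondence: up to sign, $u_\mu$ is the support function of an invariant convex set in Minkowski space. Its ingredients are known. Bonsante and Seppi \cite{BS} split a Codazzi tensor into a Hessian part and a holomorphic part. Fillastre and Veronelli \cite{FV} recover support functions by integrating a kernel. Fillastre and Prosanov \cite{FP} and Lam \cite{Lam} relate critical points of the length or energy of a graph to convex polyhedral surfaces. The function $u_\mu$ is also comparable to the sum of $e^{-2d}$ used by Wolpert \cite{Wolpert08}.

For multicurves, the two identities in Proposition \ref{prop:Balance} follow from Riera's formula \cite{Riera} and from the cosine formula for twisting \cite{Kerckhoff}, applied at a critical point. We prove both propositions directly for currents. What is new is their use to control $\ell_\mu$.

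\subsection{Relationship to flat metrics and lines of minima}
Sapir's theorem is modeled on Rafi's comparison of a flat metric with its conformal hyperbolic metric \cite{Rafi07}. When $\mu$ is a sum of two measured laminations, Choi, Rafi and Series \cite{CRS} estimate the short curves of $\pi(\mu)$ by a twisting term and a square root term. Theorem \ref{thm:Short}(3) extends an estimate of this shape to all filling currents. The term $E_\mu$ vanishes in their setting. They also show that lines of minima can be far from Teichm\"uller geodesics. Our proof of Theorem \ref{thm:Proj}(2) uses the same discrepancy between a square root and a logarithm.

\section{The potential of a current}\label{sec:Potential}
Each geodesic $\lambda$ in $\h$ has an associated holomorphic quadratic differential $q_\lambda$, which equals $dz^2/z^2$ when $\lambda$ is the imaginary axis. Write $\phi_\lambda=\phi(d(\cdot,\lambda))$. For any $X\in\T(S)$, put
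\[
u=\int_\G\phi_\lambda\,d\mu(\lambda),\qquad \Theta=\int_\G q_\lambda\,d\mu(\lambda).
\]
By Lemma \ref{lem:Leaf}(1) and \eqref{eq:growth}, these integrals converge absolutely and locally uniformly. So $u$ is a positive Lipschitz function on $X$, and $\Theta$ is a holomorphic quadratic differential on $X$. Let $B_\mu$ be the tensor-valued measure defined by
\[
\langle B_\mu,k\rangle=\int k(v^\perp,v^\perp)\,d\hat\mu(v)
\]
for symmetric $2$-tensors $k$, where $v^\perp$ is a unit normal to $v$.

\begin{prop}\label{prop:Hessian}
If $X=\pi(\mu)$, then $\Theta=0$, and as distributions,
\begin{equation}\label{eq:Hessian}
u\,h-\nabla^2u=B_\mu .
\end{equation}
Conversely, suppose $\mu$ is a filling weighted multicurve and some continuous function $u$ on $X$ satisfies \eqref{eq:Hessian}. Then $X=\pi(\mu)$ and $u=u_\mu$.
\end{prop}
\begin{proof}
Integrating Lemma \ref{lem:Leaf}(2) against $\mu$ gives, for any $X$,
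\[
u\,h-\nabla^2u=B_\mu+\tfrac1\pi\re\Theta .
\]
Let $k$ be the real part of a holomorphic quadratic differential. Then $k$ is traceless and divergence free. So it pairs to zero with the left side, and $k(v^\perp,v^\perp)=-k(v,v)$. Therefore
\begin{equation}\label{eq:pairing}
\int k(v,v)\,d\hat\mu=\frac1\pi\int_X\langle\re\Theta,k\rangle\,dA .
\end{equation}

There is a smooth path $h_t$ of hyperbolic metrics with $h_0=h$ and $\dot h_0=k$, and the tensors $k$ represent all tangent vectors to $\T(S)$ at $X$ \cite[Chapter 2]{Tromba}. We have
\[
\ell_{h_t}(\mu)\le\int|v|_{h_t}\,d\hat\mu(v),
\]
with equality at $t=0$. For a closed curve this holds because its $h$-geodesic is a competitor for the $h_t$-length. It passes to all currents by continuity. If $X=\pi(\mu)$, the right side therefore has a minimum at $t=0$, and so $\int k(v,v)\,d\hat\mu=0$. Taking $k=\re\Theta$ in \eqref{eq:pairing} gives $\Theta=0$.

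For the converse, pair \eqref{eq:Hessian} with $k$ to get $\int k(v,v)\,d\hat\mu=0$. By the first variation formula, $X$ is a critical point of the length of $\mu$. Length is convex along Weil--Petersson geodesics \cite{Wolpert87}, so $X=\pi(\mu)$. Taking traces gives $(2-\Delta)(u-u_\mu)=0$, and hence $u=u_\mu$.
\end{proof}

From now on, $X=\pi(\mu)$ and $u=u_\mu$. When $\lambda$ crosses a given geodesic, $\theta(\lambda)$ denotes the angle between them.

\begin{lem}\label{lem:Line}
For all $x,y\in X$, we have $u(x)\le e^{d(x,y)}u(y)$. For every primitive closed geodesic $\gamma$,
\begin{equation}\label{eq:sine}
\int_\gamma u\,ds=\int_{\G^\times}\sin\theta\,d\mu=\int_{\G^\times}\sech\tau\,d\mu .
\end{equation}
\end{lem}
\begin{proof}
Let $c:\R\to\h$ be a unit speed geodesic, and let $f=u\circ c$. Integrate Lemma \ref{lem:Leaf}(3) against $\mu$, and use $\Theta=0$. We get
\[
f-f''=\sigma,
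\]
where the positive measure $\sigma$ is the pushforward of $\sin\theta\,d\mu$ under the time of crossing with $c$. The function $f$ is bounded, and $\sigma$ has bounded mass on unit intervals. The only bounded solution of $y''=y$ on $\R$ is zero, so
\[
f(t)=\frac12\int_\R e^{-|t-t'|}\,d\sigma(t').
\]
Thus $f(t_1)\le e^{|t_1-t_2|}f(t_2)$, which is the first claim. If $c$ covers $\gamma$, integrating $f-f''=\sigma$ over a period gives the first equality in \eqref{eq:sine}. The second is Lemma \ref{lem:Pair}(1).
\end{proof}

\section{The global length comparison}\label{sec:Balance}
To compare \eqref{eq:sine} with $\ell_\mu(\gamma)=\mu(\G^\times)$, we need to control the distribution of $\tau$.

\begin{prop}\label{prop:Balance}
Let $\gamma$ be a primitive closed geodesic of length $\ell$ on $\pi(\mu)$. Then
\begin{equation}\label{eq:Balance}
\ell_\mu(\gamma)=\frac{\mu_\gamma\,\ell}2+\int_{\G^\times}\tau\tanh\tau\,d\mu+\int_{\G^\parallel}(\tau\coth\tau-1)\,d\mu ,
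\end{equation}
and all three terms on the right are nonnegative. Moreover,
\begin{equation}\label{eq:Twist}
\int_{\G^\times}\tanh\tau\,d\mu=0 .
\end{equation}
\end{prop}
\begin{proof}
Let $c$ parametrize a lift of $\gamma$ by arclength. Since $\Theta=0$,
\[
0=\int_0^\ell\int_\G q_\lambda(\dot c,\dot c)\,d\mu(\lambda)\,dt,
\]
and the double integral converges absolutely. The geodesic $\lambda=c$ contributes $\mu_\gamma\ell$. The group generated by $\gamma$ acts freely on the other geodesics, so we can unfold. Each orbit then contributes
\[
I(\lambda)=\int_\R q_\lambda(\dot c,\dot c)\,dt.
\]
If $\lambda$ shares exactly one endpoint with $c$, then $\int_\R|q_\lambda(\dot c,\dot c)|\,dt=\infty$, so these geodesics have measure zero. For the rest, $I(\lambda)$ is given by Lemma \ref{lem:Pair}. The real part of the resulting identity is \eqref{eq:Balance}, and the imaginary part is \eqref{eq:Twist}.
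\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The Lipschitz bound is in Lemma \ref{lem:Line}, and optimality is shown in Section \ref{sec:Examples}. By density and continuity, it is enough to prove \eqref{eq:Main} for a primitive closed geodesic $\gamma$. The first inequality is immediate from \eqref{eq:sine}.

For the second, let $p(\tau)=\cosh\tau+\tau/\sinh\tau$. This function is increasing for $\tau>0$, because
\[
p'(\tau)=\frac{\cosh\tau\,(\sinh\tau\cosh\tau-\tau)}{\sinh^2\tau}>0 .
\]
Consider the even function
\[
F(\tau)=\sech\tau+\frac{\tau\tanh\tau-1}{p(\tau_0)},\qquad
F'(\tau)=\sech\tau\,\tanh\tau\,\Big(\frac{p(\tau)}{p(\tau_0)}-1\Big).
\]
Its minimum value is $F(\tau_0)=1/\Lambda$. By \eqref{eq:Balance}, we have $\int_{\G^\times}(\tau\tanh\tau-1)\,d\mu\le0$. Therefore
\[
\int_\gamma u\,ds=\int_{\G^\times}\sech\tau\,d\mu\ \ge\ \int_{\G^\times}F(\tau)\,d\mu\ \ge\ \frac{\ell_\mu(\gamma)}\Lambda .\qedhere
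\]
\end{proof}

The upper bound persists for curves that are not geodesic. In particular, $\ell_\mu$ is within a factor of $4$ of the length function of the metric $u^2h$, which is conformal to $\pi(\mu)$.

\begin{cor}\label{cor:Rep}
If a piecewise smooth closed curve $c$ is freely homotopic to a closed geodesic $\gamma$, then $\ell_\mu(\gamma)\le4\int_cu\,|dc|$.
\end{cor}
\begin{proof}
Lift $c$ to the annular cover for $\gamma$, with Fermi coordinates $(r,s)$. Along $c$,
\[
u\,|dc|\ \ge\ e^{-|r|}u(0,s)\cosh r\,|ds|\ \ge\ \tfrac12u(0,s)\,|ds| .
\]
The projection of $c$ covers the core, so $\int_\gamma u\le2\int_cu$. Now use \eqref{eq:Main} and $\Lambda<2$.
\end{proof}

\section{Comparison on thick components}\label{sec:Thick}
We prove the two inequalities of Theorem \ref{thm:Thick}, assuming the following lemma, and then prove the lemma. A \textbf{boundary subgroup} of $\pi_1(Y)$ is the stabilizer of a boundary line of the universal cover $\tilde Y\subset\h$.

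\begin{lem}\label{lem:Graph}
Suppose $Y$ is not a pair of pants. Let $G\subset Y$ be a finite connected graph such that the image of $\pi_1(G)$ in $\pi_1(Y)$ is nontrivial and lies in no boundary subgroup. Then some essential, non-peripheral simple closed curve in $Y$ is homotopic to a closed path in $G$ that uses each edge at most twice.
\end{lem}

\subsection{Upper bound}
The injectivity radius of $X$ is at least $1/2$ on $Y^{bd}$. Indeed, a geodesic loop of length less than $1$ is homotopic to a power of a short geodesic $\delta$. Its basepoint is then at a distance $d$ from $\delta$ with $\cosh d<\sinh(1/2)/\sinh(\ell_X(\delta)/2)<\cosh\Col(\delta)$.

So the balls of radius $1/2$ about a maximal $1$-separated subset of $Y^{bd}$ are embedded and disjoint. They lie in $Y$, since short geodesics have collars of width greater than $1$. As $Y$ has area $2\pi|\chi(Y)|$, there are at most $8|\chi(Y)|$ of them. Since $Y^{bd}$ is connected, its diameter in $X$ is at most $16|\chi(Y)|$.

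Every non-peripheral simple closed geodesic of $Y$ lies in $Y^{bd}$ and has length at least $1$. So Theorem \ref{thm:Main} gives $\sys_Y(\mu)\ge\min_{Y^{bd}}u$, and then
\[
\frac{\ell_\mu(\nu)}{\ell_X(\nu)}\le\Lambda\max_{Y^{bd}}u\le\Lambda e^{16|\chi(Y)|}\sys_Y(\mu).
\]

\subsection{Lower bound}
Put $a=\ell_\mu(\nu)/\ell_X(\nu)$ and $L=4\sqrt{|\chi(Y)|}$, and define $r$ by $\sinh r=L$. We must show that $\sys_Y(\mu)\prec aL$.

By Theorem \ref{thm:Main}, the $\hat\nu$-average of $u$ is at most $a$. Since $\hat\nu$ is flow invariant, some leaf $\lambda\subset\tilde Y$ of $\nu$ contains a segment $I$ of length $L$ with $\int_Iu\le aL$. The set $J=\{x\in I:u(x)\le2a\}$ has length at least $L/2$. Let $H$ be one of the two open half planes bounded by $\lambda$. Consider the segments of length $r$ that leave $J$ orthogonally into $H$. On each of them, both $u$ and its integral are at most $2ae^r\prec aL$. There are two cases.
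\begin{itemize}
\item One of the segments meets $\partial\tilde Y$. Stop it at the first boundary line it meets, and note that this line lies in $H$. Let $G_H\subset Y$ be the image of the segment together with the corresponding component of $\partial Y$. Let $f_H$ generate the stabilizer of the line.
\item All of the segments stay in $\tilde Y$. They sweep out an area of at least $(L/2)\sinh r=8|\chi(Y)|$, which exceeds the area of $Y$. So some $f_H\ne1$ in $\pi_1(Y)$ carries a point of one segment to a point of another, with both points in $H$. Let $G_H\subset Y$ be the image of these two segments.
\end{itemize}
In both cases $f_H\neq1$ and $f_H(H)\cap H\ne\emptyset$. Also $\int_{G_H}u\prec aL$, since the components of $\partial Y$ are short.

Let $G$ be the union of the image of $I$ with the graphs $G_H$ for both half planes. Then $\int_Gu\prec aL$, and the image of $\pi_1(G)$ contains both elements $f_H$. Suppose this image lies in the stabilizer of a boundary line $\tilde\delta$. Choose $H$ to be the half plane that does not contain $\tilde\delta$. The leaf $\lambda$ misses the open collar about $\tilde\delta$. So by Lemma \ref{lem:Pair}(3), it crosses none of its translates under the stabilizer of $\tilde\delta$. The translates of $H$ are then pairwise disjoint, which contradicts $f_H(H)\cap H\neq\emptyset$.

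Thus Lemma \ref{lem:Graph} applies to $G$. By Corollary \ref{cor:Rep}, we get $\sys_Y(\mu)\le8\int_Gu\prec aL$. \qed

\begin{proof}[Proof of Lemma \ref{lem:Graph}]
Choose a spanning tree of $G$. Each remaining edge gives a generator of $\pi_1(G)$ that is freely homotopic to an embedded cycle. If one of these cycles is essential and non-peripheral, we are done.

Otherwise, every generator is trivial or peripheral in $Y$. By hypothesis, two of them are nontrivial elements of different boundary subgroups. These two generate a free group of rank two. So a regular neighborhood $F$ of the tree and the two corresponding edges is $\pi_1$-injective, with $\chi(F)=-1$. It is not a one-holed torus, since the two cycles would then be non-separating. So $F$ is a pair of pants with essential boundary curves. If all three were peripheral, $Y$ would be a pair of pants. Hence one of them is the required curve.
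\end{proof}

\section{The lengths of short curves}\label{sec:Short}
In this section, $\alpha$ is a simple closed geodesic on $X=\pi(\mu)$. We write $\ell=\ell_X(\alpha)$, $m=\ell_\mu(\alpha)$ and $W=\Col(\alpha)$, and we abbreviate the three quantities in Theorem \ref{thm:Short} to $K$, $D$ and $E$.

\subsection{A mixed collar inequality}
\begin{proof}[Proof of Theorem \ref{thm:Short}(1)]
By Theorem \ref{thm:Main}, we have $\max_\alpha u\ge m/(\Lambda\ell)$. Hence $u\ge e^{-\ell/2}m/(\Lambda\ell)$ on all of $\alpha$. Let $\beta$ be a closed geodesic. Each of its crossings with $\alpha$ is the midpoint of a subarc of length $2W$ in the collar, and these subarcs do not overlap. So
\[
\ell_\mu(\beta)\ge\int_\beta u\,ds\ge i(\alpha,\beta)\cdot2(1-e^{-W})\,\frac{e^{-\ell/2}m}{\Lambda\ell}.
\]
Now $1-e^{-W}=2/(1+e^{\ell/2})\ge e^{-\ell/2}$ and $\Lambda<2$. This proves the claim for closed curves, and it extends to currents by continuity.
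\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:Short}(2)]
The lower bound follows from (1). For the upper bound, let $U=\max_\alpha u$. Then $m\ge2(1-e^{-\ell/2})U$, so $U\prec m/\min\{1,\ell\}$.

Define $r$ by $\ell\sinh r=4\pi(g-1)$, the area of $X$. Cut $X$ along $\alpha$, creating boundary curves $\alpha^+$ and $\alpha^-$. If these are within distance $2r$, a shortest arc between them closes up along $\alpha$ to a simple closed curve that crosses $\alpha$ once.

Otherwise, the $r$-neighborhoods of $\alpha^+$ and $\alpha^-$ are disjoint. Neither is an embedded half collar of width $r$, since that would use up all of the area. So each contains a simple arc of length at most $2r$ that is orthogonal to $\alpha^\pm$ at both ends. Join these two arcs across $\alpha$ by disjoint arcs that each wind at most once around $\alpha$. The result is a simple closed curve with intersection number $2$ with $\alpha$.

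An arc of length at most $2r$ with endpoints on $\alpha$ has $\int u\le2(e^r-1)U\le4U\sinh r$. So in both cases, Corollary \ref{cor:Rep} gives
\[
Km\prec m+U\sinh r\prec g\,m\max\{1,\ell^{-2}\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Self}]
The trace of \eqref{eq:Hessian} says that $(2-\Delta)u$ is the projection of $\hat\mu$ to $X$. Test this against $1$ and against the Lipschitz function $u$. Using Theorem \ref{thm:Main},
\[
\ell_X(\mu)=2\int_Xu\,dA,\qquad i(\mu,\mu)\ge\int_\mu u\,ds=\int_X\big(2u^2+|\nabla u|^2\big)\,dA .
\]
The Cauchy--Schwarz inequality gives $\ell_X(\mu)^2\le4\pi|\chi(S)|\,i(\mu,\mu)$. For a curve $\gamma$ as in the statement, $i(\gamma,\gamma)=2n$. Apply Theorem \ref{thm:Short}(1) with $\nu=\mu=\gamma$ and with $\alpha$ a systole. Since $m\ge1$, we get $\ell e^\ell\ge1/(2n)$, which forces $\ell\ge1/(3n)$.
\end{proof}

\subsection{Leaves that miss the collar}
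Let $\G^{far}\subset\G^\parallel$ be the set of geodesics with $n(\lambda)=0$. By Lemma \ref{lem:Pair}(3), these are the ones that miss the open collar about the core.

\begin{lem}\label{lem:Far}
If $\ell\le1$, then $\int_{\G^{far}}(\tau\coth\tau-1)\,d\mu\le e^2\ell^2Km$.
\end{lem}
\begin{proof}
Let $M$ be the maximum of $u$ on the boundary of the collar. Let $u^{far}\le u$ be the part of the integral defining $u$ that comes from $\G^{far}$. It is a continuous function on the annular cover. On the open collar it satisfies $\Delta u^{far}=2u^{far}$, by the trace of Lemma \ref{lem:Leaf}(2). Since $\Delta\cosh r\le2\cosh r$, the maximum principle gives $u^{far}\le M\cosh r/\cosh W$ there. In particular, $u^{far}\le M\ell/2$ on $\alpha$.

By Lemmas \ref{lem:Leaf}(3) and \ref{lem:Pair}(2), for $\lambda\in\G^\parallel$ the integral of $\phi_\lambda$ along the axis is $\frac2\pi(\tau\coth\tau-1)$. Unfolding,
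\[
\int_{\G^{far}}(\tau\coth\tau-1)\,d\mu=\frac\pi2\int_\alpha u^{far}\,ds\le\ell^2M .
\]
Each boundary circle of the collar has length $\ell\coth(\ell/2)<3$. A closed geodesic $\beta$ that crosses $\alpha$ meets both circles, so it contains an arc of length $1$ on which $u\ge e^{-2}M$. Hence $\ell_\mu(\beta)\ge e^{-2}M$, and so $M\le e^2Km$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Short}(3)]
We use that $\tau\coth\tau-1\asymp\psi(\tau)$, that $\tau\coth\tau-1\le\psi(\tau)$, and that $t\psi(x)\le\psi(tx)\le t^2\psi(x)$ for $t\ge1$. By Lemma \ref{lem:Pair}(3),
\begin{equation}\label{eq:D}
\Big|D-\frac{\mu_\alpha}m-\frac2{\ell m^2}\iint_{\G^\times\times\G^\times}|\tau-\tau'|\,d\mu\,d\mu\Big|\le1 .
\end{equation}

First we bound $K$, $D$ and $E$ from above. Part (2) bounds $\sqrt K$. Each term on the right of \eqref{eq:Balance} is at most $m$. So $\mu_\alpha/m\le2/\ell$. Since $|\tau|\le\tau\tanh\tau+1$, we also have $\int_{\G^\times}|\tau|\,d\mu\le2m$. Then \eqref{eq:D} gives $D\le1+10/\ell$. On $\G^\parallel$ we have $n(\lambda)\ell\le2\tau$. So $\int\psi(n(\lambda)\ell)\,d\mu\prec m$, and hence $E\prec1/\ell$.

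For the reverse inequality we may assume $\ell\le1$. Split the last integral in \eqref{eq:Balance} between $\G^{far}$ and its complement. One of the four resulting terms is at least $m/4$.
\begin{itemize}
\item If it is $\mu_\alpha\ell/2$, then $D\ge1/(2\ell)$.
\item If it is the integral over $\G^\times$, then \eqref{eq:Twist} gives
\[
2\iint|\tau-\tau'|\ \ge\ \iint(\tau-\tau')(\tanh\tau-\tanh\tau')=2m\int\tau\tanh\tau\ \ge\ \frac{m^2}2 .
\]
So $D\ge1/(2\ell)-1$ by \eqref{eq:D}.
\item If it is the integral over $\G^\parallel\setminus\G^{far}$, note that $2\tau\le(n(\lambda)+1)\ell\le2n(\lambda)\ell$ on this set. So $\int\psi(n(\lambda)\ell)\,d\mu\ge m/4$, and $E\ge1/(4\ell)$.
\item If it is the integral over $\G^{far}$, then $\sqrt K\ge1/(2e\ell)$ by Lemma \ref{lem:Far}.\qedhere
\end{itemize}
\end{proof}

\section{Optimality}\label{sec:Examples}

\subsection{Right-angled polygons}
Let $P\subset\h$ be a right-angled polygon with sides $e_1,\dots,e_{2g+2}$, and let $p$ be an interior point. Double $P$ along its odd-numbered sides, and then double the result along its boundary. This gives a surface $X$ of genus $g$. Each side $e_j$ gives a simple closed geodesic $\gamma_j$, and these geodesics cross at right angles. Let $d_j$ be the distance from $p$ to the line containing $e_j$, and set
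\[
\mu=\sum_j2\sinh(d_j)\,\gamma_j,\qquad u=\cosh d(\cdot,p)\ \text{ on each copy of }P .
\]
(Compare Schlenker's description of first-order deformations of polygons \cite{Schlenker}.) Inside $P$ we have $\nabla^2u=uh$. Along $e_j$, the outward normal derivative of $u$ is the constant $\sinh d_j$. So $u$ satisfies \eqref{eq:Hessian}, and Proposition \ref{prop:Hessian} shows that $X=\pi(\mu)$ and $u=u_\mu$.

By \eqref{eq:sine}, the first inequality in \eqref{eq:Main} is an equality for $\nu=\gamma_j$. Also $|\nabla\log u|=\tanh d(\cdot,p)$, and $P$ can have arbitrarily large diameter in any genus. So the Lipschitz constant $1$ is optimal.

Now let $P$ be a row of $g-1$ regular right-angled hexagons, glued along opposite sides, and let $p$ be the center of the first one. The hexagons have side length $s=\cosh^{-1}2>1$. Each point of a hexagon is at distance at least $s/2$ from the four sides that do not contain its nearest vertex. So each ball of radius $s/2$ in the universal cover lies in the union of the four hexagons around a vertex. The interior of this union embeds in $X$, because $\pi_1(X)$ is a torsion-free subgroup of the reflection group of the hexagon. Thus $X$ has no short geodesics, and its only thick component is $Y=S$.

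The curve $\gamma_j$ at the near end of the row has $\ell_\mu(\gamma_j)\prec1$, so $\sys_Y(\mu)\prec1$. On the curve $\gamma_k$ at the far end, $u\ge\cosh((g-2)s)$. Hence
\[
\ell_\mu(\gamma_k)/\ell_X(\gamma_k)\succ e^{sg}\sys_Y(\mu),
\]
and the exponential in Theorem \ref{thm:Thick} is necessary.

\subsection{Pinching a curve}\label{sec:pinch}
Fix simple closed curves $\alpha$ and $\beta$ with $i(\alpha,\beta)=1$. Fix a sum $\mu_0$ of non-peripheral simple closed curves that fills $S\setminus\alpha$. Every closed curve $\gamma$ other than a power of $\alpha$ satisfies $i(\mu_0,\gamma)\ge\max\{1,i(\alpha,\gamma)\}$. In this subsection, constants may depend on these choices. The currents below are filling, and they are sums of simple curves, so $\G^\parallel=\G^{far}$ up to measure zero and $E=0$.

\emph{The constant $\Lambda$.} Let $T$ be the Dehn twist about $\alpha$, and let
\[
\mu=\mu_0+T^n\beta+T^{-n}\beta .
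\]
Then $m=2$, and $Km\le\ell_\mu(\beta)\prec n$. Two leaves cross the core of the annular cover, and they cross each other $2n+O(1)$ times. So $D\asymp n$, and $\ell\prec1/n$ by Theorem \ref{thm:Short}(3). By \eqref{eq:Twist}, the two leaves have opposite parameters $\pm\tau_n$, with $\tau_n\ge0$. By \eqref{eq:Balance} and Lemma \ref{lem:Far},
\[
2=2\tau_n\tanh\tau_n+O(1/n).
\]
So $\tau_n\to\tau_0$. By \eqref{eq:sine}, $\ell_\mu(\alpha)/\int_\alpha u\,ds=\cosh\tau_n$, which tends to $\Lambda$. This completes the proof of Theorem \ref{thm:Main}.

\emph{The two exponents.} For small $\epsilon>0$, let
\[
\mu_\epsilon=\mu_0+\epsilon\beta,\qquad\mu'_\epsilon=\mu_\epsilon+\alpha .
\]
Both currents have $m=\epsilon$ and $K\asymp1/\epsilon$. The first has $D=0$, and the second has $D=1/\epsilon$. By Theorem \ref{thm:Short}(3),
\begin{equation}\label{eq:pinch}
\ell_{\pi(\mu_\epsilon)}(\alpha)\asymp\sqrt\epsilon,\qquad\ell_{\pi(\mu'_\epsilon)}(\alpha)\asymp\epsilon .
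\end{equation}
This completes the proof of Theorem \ref{thm:Short}. Note that $\ell_{\mu_\epsilon}\le\ell_{\mu'_\epsilon}\le2\ell_{\mu_\epsilon}$. So knowing $\ell_\mu$ up to a bounded factor does not determine $\pi(\mu)$ up to bounded Teichm\"uller distance.

\emph{The lower bound in Theorem \ref{thm:Thick}.} Take $\mu_\epsilon$ in genus $2$, with $\epsilon=1/k$. Pass to the cyclic cover given by a homomorphism to $\Z/k\Z$ that sends $\alpha$ to $1$. This cover has genus $k+1$. Let $\bar\mu$ be the lifted current, and let $\bar\alpha$ be the preimage of $\alpha$, which is connected. Equation \eqref{eq:Hessian} lifts to the cover, so $\pi(\bar\mu)$ is the lift of $\pi(\mu_\epsilon)$.

Every essential closed curve in the cover has $\bar\mu$-length at least $1$. The curve $\bar\alpha$ has $\bar\mu$-length $1$ and, by \eqref{eq:pinch}, hyperbolic length $\asymp\sqrt k$. For large $k$ it has a wide collar, so it lies in the interior of a thick component $Y$. Since $|\chi(Y)|\le2k$,
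\[
\frac{\ell_{\bar\mu}(\bar\alpha)}{\ell_{\pi(\bar\mu)}(\bar\alpha)}\asymp\frac1{\sqrt k}\prec\frac{\sys_Y(\bar\mu)}{\sqrt{|\chi(Y)|}} .
\]
This completes the proof of Theorem \ref{thm:Thick}.

\section{Comparing projections}\label{sec:Proj}
In this section, constants may depend on the genus. We use Maskit's inequality $\Ext_Z(\beta)\le\frac12\ell_Z(\beta)e^{\ell_Z(\beta)/2}$ between extremal and hyperbolic length \cite{Maskit}.

We also use these facts about Hitchin representations into $PSL(3,\R)$. They are parametrized by pairs $(Z,U)$, where $U$ is a holomorphic cubic differential on $Z\in\T(S)$ \cite{Labourie,Loftin01}. The associated Blaschke metric is smooth and conformal to $Z$. It has nonpositive curvature, and it is bi-Lipschitz to the Hilbert metric with an absolute constant \cite[Section 3]{BH}. As $t\to\infty$, the Blaschke metric of $(Z,tU)$, multiplied by $t^{-2/3}$, converges to a constant multiple of $|U|^{2/3}$, locally uniformly away from the zeros of $U$ \cite{Loftin07}.

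\begin{lem}\label{lem:Rafi}
Let $\sigma$ be the flat metric of a quadratic differential, or a smooth metric of nonpositive curvature. Let $Z$ be the hyperbolic metric conformal to $\sigma$. If $\alpha$ and $\beta$ are intersecting simple closed curves with $\ell_Z(\beta)\le B$, then $\ell_\sigma(\beta)\le C(g,B)\,\ell_\sigma(\alpha)$.
\end{lem}
\begin{proof}
The flat case is Rafi's \cite[Theorem 1.3]{Rafi05}. Suppose $\sigma$ is smooth, with curvature $\kappa\le0$, and fix a point $x$ on the $\sigma$-geodesic $\alpha$. In polar coordinates about $x$, the Jacobian $J$ is convex in $r$, so $J(r)\le rJ'(r)=r\big(1+\int_0^r|\kappa|J\big)$. Integrate over the directions that minimize distance up to time $r$, and use Gauss--Bonnet. This shows that the circle of radius $r$ about $x$ has length at most $2\pi(1+|\chi(S)|)r$.

Put $a=\ell_\sigma(\alpha)$, and suppose $\ell_\sigma(\beta)=ae^t$ with $t\ge1$. Multiply the length element of $\sigma$ by $1/\max\{a,d(x,\cdot)\}$ on the ball of radius $ae^{t/2}$ about $x$, and by $0$ elsewhere. The new conformal metric has area $\prec t$. Every representative of $\beta$ meets $\alpha$, and so comes within distance $a$ of $x$. Its new length is at least $t/2$ if it leaves the ball, and at least $e^{t/2}$ if it does not. So $\Ext_Z(\beta)\succ t$, and Maskit's inequality bounds $t$.
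\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Proj}]
(1) By Bers' theorem, there are pants decompositions $P$ of $\pi(\mu)$ and $P'$ of $Z(\mu)$ whose curves have length at most $B=B(g)$ in the respective metrics. Suppose $\alpha\in P$ crosses $\beta\in P'$. Theorem \ref{thm:Short}(1) and Lemma \ref{lem:Rafi} give
\[
B^{-1}e^{-B}\,i(\alpha,\beta)\,\ell_\mu(\alpha)\ \le\ \ell_\mu(\beta)\ \prec\ \ell_\mu(\alpha).
\]
So $i(P,P')$ is bounded. There are finitely many such pairs up to the mapping class group, so $P$ and $P'$ are a bounded distance apart in the pants graph. By Brock's theorem \cite{Brock}, sending a surface to a Bers pants decomposition is a quasi-isometry from the Weil--Petersson metric to the pants graph. The claim follows.

(2) Fix a flat torus and a translation surface of genus $g-1$, each containing an embedded Euclidean disk $\{|z|\le1\}$. Cut a horizontal slit of length $\epsilon$ at the center of each disk, and glue the slits crosswise. This gives an abelian differential $\omega$ on a surface $Z$ of genus $g$. Let $\alpha$ be the circle $|z|=\epsilon$ in the torus. It has flat length $2\pi\epsilon$, and every curve that crosses it must traverse the annulus $\epsilon\le|z|\le1$.

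So $K_\mu(\alpha)\succ1/\epsilon$ for the current $\mu$ of $\omega^2$. By the facts above, the same holds for the Hitchin representation $(Z,t\omega^3)$ once $t$ is large. In both cases $Z(\mu)=Z$, and Theorem \ref{thm:Short}(2) gives $\ell_{\pi(\mu)}(\alpha)\prec\sqrt\epsilon$.

On the other hand, divide the length element $|\omega|$ by $\max\{\epsilon,|z|\}$ on the two disks. The resulting conformal metric consists of two cylinders of circumference $2\pi$ and height $\log(1/\epsilon)$, and three pieces that do not depend on $\epsilon$. So its systole is $\succ1$ and its area is $\prec\log(1/\epsilon)$. Thus $\Ext_Z(\alpha)\succ1/\log(1/\epsilon)$, and Maskit's inequality gives $\ell_Z(\alpha)\succ1/\log(1/\epsilon)$. The ratio $\ell_Z(\alpha)/\ell_{\pi(\mu)}(\alpha)$ therefore tends to infinity. Its logarithm is a lower bound for $d_{Th}$, and also, by Wolpert's lemma, for twice the Teichm\"uller distance.

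(3) Take $\mu_\epsilon=\mu_0+\epsilon\beta$ from Section \ref{sec:pinch}. By \eqref{eq:pinch}, the ratio $\ell_{\mu_\epsilon}/\ell_{\pi(\mu_\epsilon)}$ is $\asymp\sqrt\epsilon$ on $\alpha$. It is $\succ1$ on any other curve of a Bers pants decomposition of $\pi(\mu_\epsilon)$. This gives the second estimate.

For the first, choose $Z\in\T(S)$ with $\ell_Z(\alpha)=\epsilon$ and with all other Fenchel--Nielsen coordinates fixed, in a pants decomposition containing $\alpha$. The curves of $\mu_0$ have bounded length in $Z$. Also $\ell_Z(\beta)=2\log(1/\epsilon)+O(1)$, so $\Col(\beta)\asymp\epsilon$. The collar lemma gives $\ell_{\mu_\epsilon}\prec\ell_Z$.

Conversely, let $\gamma$ be a closed geodesic. Then $\mu_0$ cuts $\gamma$ into $i(\mu_0,\gamma)$ arcs, unless $\gamma$ is a power of $\alpha$ or of a curve of $\mu_0$. Each arc lies either in a convex polygon of bounded perimeter, or in an annulus contained in the $(\log(1/\epsilon)+O(1))$-neighborhood of $\alpha$. An arc in the annulus that crosses $\beta$ exactly $j$ times projects to a path in $\alpha$ of length at most $(j+1)\epsilon+\ell_Z(\beta)$. So that arc has length at most $j\epsilon+O(\log(1/\epsilon))$. Summing gives $\ell_Z(\gamma)\prec\log(1/\epsilon)\,\ell_{\mu_\epsilon}(\gamma)$, and this is clear for the excluded curves as well. Hence $d_{Th}(\mu_\epsilon,Z)\le\log\log(1/\epsilon)+O(1)$.
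\end{proof}

\section{Appendix: computations in the hyperbolic plane}\label{sec:Appendix}
For a geodesic $\lambda$ with endpoints $a,b\in\R$, we have
\[
q_\lambda=\frac{(a-b)^2\,dz^2}{(z-a)^2(z-b)^2}.
\]
The assignment $\lambda\mapsto q_\lambda$ commutes with orientation-preserving isometries.

\begin{lem}\label{lem:Leaf}
Let $\lambda$ be a geodesic, with unit conormal $N$ and arclength measure $ds_\lambda$.
\begin{enumerate}
\item The function $\phi_\lambda$ is positive. At distance $r$ from $\lambda$, the quantities $\phi_\lambda$, $|\nabla\phi_\lambda|$ and $|q_\lambda|=\sech^2r$ are all $O(e^{-2r})$.
\item As distributions, $\phi_\lambda h-\nabla^2\phi_\lambda=N\otimes N\,ds_\lambda+\frac1\pi\re q_\lambda$.
\item Let $c$ be a unit speed geodesic and $f=\phi_\lambda\circ c$. Then
\[
f-f''=\sin\theta\,\delta_{t_0}+\tfrac1\pi\re q_\lambda(\dot c,\dot c).
\]
The first term is present only if $c$ crosses $\lambda$ transversely, at time $t_0$ and angle $\theta$.
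\end{enumerate}
\end{lem}
\begin{proof}
Take $\lambda$ to be the imaginary axis, with Fermi coordinates $(r,s)$. Then $\log|z|=s$ and $d(\arg z)=\pm dr/\cosh r$. So $|q_\lambda|=\sech^2r$ and
\[
\re q_\lambda=ds^2-\sech^2r\,dr^2 .
\]
For $r>0$, differentiation gives
\[
\pi\phi'=\tanh r-\cosh r\,\arccot(\sinh r),\qquad
\phi''-\phi=\phi-\phi'\tanh r=\tfrac1\pi\sech^2r .
\]
Part (1) follows from $x\arccot x<1$ and $\arccot x=x^{-1}+O(x^{-3})$. Away from $\lambda$,
\[
\phi_\lambda h-\nabla^2\phi_\lambda=(\phi-\phi'')\,dr^2+(\phi-\phi'\tanh r)\cosh^2r\,ds^2=\tfrac1\pi\re q_\lambda .
\]
Since $\phi'(0)=-1/2$, the normal derivative of $\phi_\lambda$ jumps by $-1$ across $\lambda$, and $f'$ jumps by $-\sin\theta$ at a crossing. This gives (2), and (3) when $c$ does not parametrize $\lambda$. If it does, both sides of (3) equal $1/\pi$.
\end{proof}

\begin{lem}\label{lem:Pair}
Let $c$ be the imaginary axis with unit speed. Let $\tau=\tau(\lambda)$ be as in Section \ref{sec:annulus}, and let $I(\lambda)=\int_\R q_\lambda(\dot c,\dot c)\,dt$.
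\begin{enumerate}
\item If $\lambda$ crosses $c$, then $\sin\theta=\sech\tau$ and
\[
I(\lambda)=2(\tau\tanh\tau-1)+\sqrt{-1}\,\pi\tanh\tau .
\]
\item If $\lambda$ is at distance $d>0$ from $c$, then $\cosh d=\coth\tau$ and
\[
I(\lambda)=2(\tau\coth\tau-1).
\]
\item Consider the quotient of $\h$ by $z\mapsto e^\ell z$. For $\lambda,\lambda'\in\G^\times$, the number $n(\lambda,\lambda')$ is within $1$ of $2|\tau-\tau'|/\ell$. For $\lambda\in\G^\parallel$, we have $n(\lambda)=\#\{k\ge1:k\ell<2\tau\}$. In particular, $n(\lambda)=0$ if and only if $\cosh d\ge\coth(\ell/2)$.
\end{enumerate}
\end{lem}
\begin{proof}
The semicircle $\lambda$ has center $(a+b)/2$ and radius $|a-b|/2$. The ratio $(a+b)/(a-b)$ equals $\tanh\tau$ in case (1), where it is $\pm\cos\theta$. It equals $\coth\tau$ in case (2), where it is $\cosh d$. Along $c$,
\[
q_\lambda(\dot c,\dot c)\,dt=\left(\frac a{(z-a)^2}+\frac b{(z-b)^2}-\frac{a+b}{a-b}\Big(\frac1{z-a}-\frac1{z-b}\Big)\right)dz .
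\]
Integrate from $0$ to $\infty$ along the axis. The first two terms contribute $-1$ each. The change in $\log\frac{z-a}{z-b}$ is $-2\tau-\sqrt{-1}\,\pi$ in case (1), and $-2\tau$ in case (2). This gives both formulas for $I(\lambda)$.

For (3), a geodesic that crosses $c$ has endpoints $-e^{s-\tau}$ and $e^{s+\tau}$ for some $s$. Two such geodesics cross exactly when $|s-s'|<|\tau-\tau'|$, and the deck group shifts $s$ by multiples of $\ell$. A geodesic in $\G^\parallel$ crosses its $k$-th translate exactly when $0<|k|\ell<2\tau$. The last assertion then follows from (2).
\end{proof}

\end{document}
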